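# A short proof of the optimal lower bound for the Frobenius number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliev and Gruber showed that the absolute inhomogeneous minimum of the standard simplex is the optimal lower bound for the normalized Frobenius number, and that it is approached in every admissible direction. We give a short, self-contained proof. The nearly extremal tuples are the cofactors of one explicit unimodular matrix, so they are automatically coprime. Euclid's algorithm replaces the theorem of Schinzel on which the original proof rests.

## 1. Introduction

Let $N\ge3$ and $n=N-1$. A vector $a\in\mathbb Z^N$ is *primitive* if $\gcd(a_1,\dots,a_N)=1$. Inequalities between vectors are meant in every coordinate. For primitive $a>0$, call an integer *representable* if it equals $a\cdot m$ for some $m\in\mathbb Z^N$ with $m>0$. Let $f(a)$ be the largest integer that is not representable. Thus $f(a)\ge 1$, and $f(a)-\sum a_i$ is the Frobenius number. Put
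$$F(a)=\frac{f(a)}{(a_1\cdots a_N)^{1/n}}.$$

Let $\Delta=\{x\in\mathbb R^n: x\ge0,\ \sum x_i\le1\}$. For a lattice $L\subset\mathbb R^n$ put
$$\mu(L)=\inf\{\sigma>0: L+\sigma\Delta=\mathbb R^n\},\qquad \rho(L)=\frac{\mu(L)}{(\det L)^{1/n}}.$$
Scaling $L$ does not change $\rho(L)$. Hence $\mu_0=\inf_L\rho(L)$ is the *absolute inhomogeneous minimum* of $\Delta$. For an invertible matrix $X$ we write $\rho(X)=\rho(X\mathbb Z^n)$.

**Theorem** (Aliev and Gruber [1, Theorem 1.1]).

(i) *Every primitive $a>0$ satisfies $F(a)\ge\mu_0$.*

(ii) *Let $\epsilon>0$ and $0\le\alpha_1\le\dots\le\alpha_n\le1$. There is a primitive $a$ with $0<a_1<\dots<a_N$ such that*
$$\Bigl|\alpha_i-\frac{a_i}{a_N}\Bigr|<\epsilon\quad(1\le i\le n)\qquad\text{and}\qquad F(a)<\mu_0+\epsilon.$$

In the arXiv version of [1], part (ii) is stated for every $\alpha\in\mathbb R^n$. This is a slip, and the proof there assumes $0<\alpha_1<\dots<\alpha_n<1$. Since $0<a_1/a_N<\dots<a_n/a_N<1$, the range above contains every $\alpha$ for which the assertion can hold for all $\epsilon$.

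### Previous work

Davison [4] found the sharp constant $\sqrt3$ for $N=3$. As noted in [1], part (i) was also proved by Rödseth [11]. The difficult part is (ii). Its proof in [1] uses three outside results:

- Kannan's formula [8] for $f(a)$ as a covering radius;
- Gruber's continuity theorem [7] for inhomogeneous minima of varying star bodies and lattices;
- Schinzel's theorem [12] on coprime values of polynomials in several variables.

The last is the crux. One perturbs a matrix by $n$ additional indeterminates and shows that its maximal minors have no nonconstant common factor. Schinzel's theorem then supplies a specialization, and an arithmetic progression on which the minors take coprime values.

The later generalization by Aliev, Henk and Linke [2] follows the same route and quotes the outcome of this construction. Part (ii) also follows from Marklof's limit law for Frobenius numbers [9], because the support of that law is $[\mu_0,\infty)$; see Strömbergsson [14]. That route gives much more, but it depends on equidistribution of horospheres in $\mathrm{SL}_N(\mathbb Z)\backslash\mathrm{SL}_N(\mathbb R)$.

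### What is new

The contribution of this note is the proof of (ii) in Section 3. Given integer vectors $b_1,\dots,b_n$, we choose a basis $u_0,\dots,u_n$ of $\mathbb Z^N$ such that
$$u_0,\quad u_1+tb_1,\quad\dots,\quad u_n+tb_n$$
is a basis for *every* integer $t$. The cofactors of the first column form the required vector $a$. Its primitivity, its lattice of relations and its limiting direction can all be read off at once. No coprimality theorem, auxiliary indeterminates or arithmetic progressions are needed.

The proof quotes none of the results above. We reprove Kannan's formula by a single rounding step. We state it for the fixed simplex $\Delta$, as is also done in [9], so that an elementary semicontinuity remark can replace Gruber's theorem.

The idea of placing ones next to the diagonal of a dilated triangular matrix is known in lattice approximation. It is the "lifting" of Sloane, Vaishampayan and Costa [13]; see also Paz and Schnorr [10] and Campello, Strapasson and Costa [3]. In [13] a lattice is approximated up to similarity, using vectors $(1,v_1,\dots,v_n)$ whose directions tend to a coordinate axis, and this does not give (ii). Here the perturbation is made in a basis of $\mathbb Z^N$ adapted to the $b_j$, which controls the lattice and the direction together.

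## 2. Two lemmas and the lower bound

For $a\in\mathbb R^N$ define the linear map
$$P_a:\mathbb R^N\to\mathbb R^n,\qquad P_ay=(a_1y_1,\dots,a_ny_n).$$
For $a\in\mathbb Z^N$ put $K_a=\{z\in\mathbb Z^N:a\cdot z=0\}$.

**Lemma 1** (Kannan's formula). *If $a>0$ is primitive, then $L=P_aK_a$ is a lattice with $\det L=a_1\cdots a_N$ and $\mu(L)=f(a)$. Hence $F(a)=\rho(P_aK_a)$.*

*Proof.* The group $L$ is the kernel of the map $a_1\mathbb Z\times\dots\times a_n\mathbb Z\to\mathbb Z/a_N\mathbb Z$ that adds the coordinates. This map is onto because $a$ is primitive. So $L$ is a lattice of determinant $a_1\cdots a_N$.

Given $x\in\mathbb R^n$ and $\sigma>0$, let $y\in\mathbb R^N$ be the unique vector with $P_ay=x$ and $a\cdot y=\sigma$. Since $a_Ny_N=\sigma-\sum x_i$, we have $x\in\sigma\Delta$ exactly when $y\ge0$. Subtracting $z\in K_a$ from $y$ keeps $\sigma$ and subtracts $P_az$ from $x$. With $y^+_i=\lfloor y_i\rfloor+1$, it follows that
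$$
\begin{aligned}
x\in L+\sigma\Delta
&\iff y-z\ge0\ \text{ for some }z\in K_a\\
&\iff y^+-z>0\ \text{ for some }z\in K_a\\
&\iff a\cdot y^+\text{ is representable.}
\end{aligned}
$$

If $\sigma\ge f(a)$, then $a\cdot y^+>a\cdot y\ge f(a)$, so every $x$ is covered. Thus $\mu(L)\le f(a)$.

Conversely, choose $m\in\mathbb Z^N$ with $a\cdot m=f(a)$, and take $y=m-(\delta,\dots,\delta)$ with $\delta>0$ small. Then $y^+=m$, so $P_ay$ is not covered for $\sigma=f(a)-\delta\sum a_i$. Letting $\delta\to0$ gives $\mu(L)\ge f(a)$. ∎

**Proof of (i).** By Lemma 1, $F(a)=\rho(P_aK_a)\ge\mu_0$. ∎

**Lemma 2.** *If $X_t\to X$ and $X$ is invertible, then $\limsup\rho(X_t)\le\rho(X)$.*

*Proof.* Let $\tau>\sigma>\mu(X\mathbb Z^n)$ and $G_t=X_tX^{-1}$. For large $t$, applying $G_t$ to $X\mathbb Z^n+\sigma\Delta=\mathbb R^n$ gives $X_t\mathbb Z^n+G_t(\sigma\Delta)=\mathbb R^n$. The simplex $\sigma\Delta$ lies in the interior of a translate of $\tau\Delta$. Since $G_t\to I$, so does $G_t(\sigma\Delta)$ for large $t$, and then $\mu(X_t\mathbb Z^n)\le\tau$. Finally, $\det X_t\to\det X$. ∎

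## 3. Proof of (ii)

**Step 1: choose a rational direction and lattice.** Take a rational vector $c=(c_1,\dots,c_n,1)$ with
$$0<c_1<\dots<c_n<1,\qquad |c_i-\alpha_i|<\epsilon\quad(1\le i\le n).\tag{1}$$
By the definition of $\mu_0$ and Lemma 2, there is an invertible rational matrix $X$ with $\rho(X)<\mu_0+\epsilon$.

The rational map $P_c$ sends the hyperplane $c^\perp$ isomorphically onto $\mathbb R^n$. So the columns of $X$ are $P_cb_1,\dots,P_cb_n$ for a rational basis $b_1,\dots,b_n$ of $c^\perp$. After scaling $X$, we may assume that all $b_j\in\mathbb Z^N$. The linear form $y\mapsto\det(y,b_1,\dots,b_n)$ has kernel $c^\perp$, so
$$\det(y,b_1,\dots,b_n)=\kappa\,c\cdot y\tag{2}$$
for some $\kappa\ne0$. We may assume $\kappa>0$, since changing the sign of $b_1$ and of the first column of $X$ does not change $X\mathbb Z^n$.

**Step 2: construct $a$.** Let $B$ be the $N\times n$ matrix with columns $b_j$. Euclid's algorithm, performed by integer row operations, clears the first column of $B$ below its first entry, then the second column below its second entry, and so on. Thus $B=UT$ with $U\in\mathrm{GL}_N(\mathbb Z)$ and an integer matrix $T$ such that $T_{ij}=0$ for $i>j$. The columns $u_0,\dots,u_n$ of $U$ form a basis of $\mathbb Z^N$, and
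$$b_j\in\mathbb Zu_0+\dots+\mathbb Zu_{j-1}\qquad(1\le j\le n).$$
Consequently, for every integer $t$, the vectors
$$u_0,\quad u_1+tb_1,\quad\dots,\quad u_n+tb_n\tag{3}$$
also form a basis of $\mathbb Z^N$, because the transition matrix is integral and triangular with ones on the diagonal.

Define $a(t)\in\mathbb Z^N$ by
$$a(t)\cdot y=\det(y,\,u_1+tb_1,\,\dots,\,u_n+tb_n)\qquad(y\in\mathbb R^N).\tag{4}$$
Up to sign, this is the $u_0$-coordinate of $y$ in the basis (3). In particular $a(t)\cdot u_0=\pm1$, so $a(t)$ is primitive. For the same reason, the $n$ vectors $u_j+tb_j$ form a basis of $K_{a(t)}$.

**Step 3: let $t\to\infty$.** Dividing (4) by $t^n$ and comparing with (2) gives
$$c(t):=\frac{a(t)}{\kappa t^n}\longrightarrow c.$$
By (1), for large $t$ we therefore have $0<a_1(t)<\dots<a_N(t)$ and $|\alpha_i-a_i(t)/a_N(t)|<\epsilon$ for all $i\le n$.

By Step 2, $P_{a(t)}K_{a(t)}=\kappa t^{n+1}X_t\mathbb Z^n$, where $X_t$ is the matrix with columns $P_{c(t)}(b_j+u_j/t)$. These columns tend to $P_cb_j$, so $X_t\to X$. Lemmas 1 and 2 now give
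$$\limsup_{t\to\infty}F(a(t))=\limsup_{t\to\infty}\rho(X_t)\le\rho(X)<\mu_0+\epsilon.$$
Hence $a=a(t)$ has all the required properties for every sufficiently large integer $t$. ∎

## 4. Examples and a remark

This section is not needed for the proof. The construction works for any positive rational $c$ and any invertible rational $X$. It gives integer polynomials $a_i(t)$ of degree $n$ with $\limsup F(a(t))\le\rho(X)$. In both examples we take $c=(1,\dots,1)$.

**Three integers.** The lattice generated by $(1,1)$ and $(0,3)$ has index $3$ in $\mathbb Z^2$, with coset representatives $(0,0)$, $(1,0)$, $(0,1)$. The unit squares with these lower left corners lie in $3\Delta$. So this lattice has $\rho\le\sqrt3$, and $\sqrt3=\mu_0$ by Fáry [6]. Take
$$u_0=(1,1,-2),\quad u_1=(0,1,-1),\quad u_2=(0,0,1),\qquad b_1=u_0,\quad b_2=3u_1.$$
Formula (4) gives
$$a(t)=(3t^2+t+1,\ 3t^2-t,\ 3t^2),\qquad F(a(t))\to\sqrt3.$$

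**Four integers.** The lattice $L$ generated by $(2,2,-2)$, $(1,-5,5)$ and $(-1,3,4)$ has determinant $84$ and satisfies $L+10\Delta=\mathbb R^3$. See Dougherty and Faber [5], and [15, §3.1] for this basis. Take
$$u_0=(1,1,-1,-1),\quad u_1=(0,-1,1,0),\quad u_2=(0,0,1,-1),\quad u_3=(0,0,0,1),$$
$$b_1=2u_0,\qquad b_2=u_0+6u_1,\qquad b_3=-u_0-4u_1+7u_2.$$
Formula (4) gives
$$a(t)=(84t^3+t^2+t-1,\ \ 84t^3-11t^2-2t,\ \ 84t^3-11t^2,\ \ 84t^3+t^2-t),$$
with $\limsup F(a(t))\le10/\sqrt[3]{84}$. A recent computer-assisted preprint of Xue [15] shows that the lattice covering density of the tetrahedron is $125/63$, that is, $\mu_0=10/\sqrt[3]{84}$ for $N=4$. Given that result, this family is asymptotically optimal.

**Several representations.** The same proof gives the extension to $s$-Frobenius numbers in [2]. Read "representable" as "representable in at least $s$ ways", and "covered" as "covered at least $s$ times". In Lemma 1, the map $P_a$ is injective on $K_a$, and $z\mapsto y^+-z$ is a bijection from $\{z\in K_a:z\le y\}$ onto the positive representations of $a\cdot y^+$. So that lemma respects multiplicities, and the rest of the argument is unchanged.

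## References

1. I. Aliev and P. M. Gruber, *An optimal lower bound for the Frobenius problem*, J. Number Theory 123 (2007), 71–79; arXiv:math/0512083.
2. I. Aliev, M. Henk and E. Linke, *Integer points in knapsack polytopes and s-covering radius*, Electron. J. Combin. 20(2) (2013), P42; arXiv:1211.3269.
3. A. Campello, J. Strapasson and S. I. R. Costa, *On projections of arbitrary lattices*, arXiv:1205.0910.
4. J. L. Davison, *On the linear Diophantine problem of Frobenius*, J. Number Theory 48 (1994), 353–363.
5. R. Dougherty and V. Faber, *The degree-diameter problem for several varieties of Cayley graphs I: The abelian case*, SIAM J. Discrete Math. 17 (2004), 478–519.
6. I. Fáry, *Sur la densité des réseaux de domaines convexes*, Bull. Soc. Math. France 78 (1950), 152–161.
7. P. Gruber, *Zur Gitterüberdeckung des $\mathbb R^n$ durch Sternkörper*, Österreich. Akad. Wiss. Math.-Natur. Kl. S.-B. II 176 (1967), 1–7.
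8. R. Kannan, *Lattice translates of a polytope and the Frobenius problem*, Combinatorica 12 (1992), 161–177.
9. J. Marklof, *The asymptotic distribution of Frobenius numbers*, Invent. Math. 181 (2010), 179–207; arXiv:0902.3557.
10. A. Paz and C. P. Schnorr, *Approximating integer lattices by lattices with cyclic factor groups*, ICALP 1987, Lecture Notes in Comput. Sci. 267, 386–393.
11. Ö. Rödseth, *An upper bound for the h-range of the postage stamp problem*, Acta Arith. 54 (1990), 301–306.
12. A. Schinzel, *A property of polynomials with an application to Siegel's lemma*, Monatsh. Math. 137 (2002), 239–251.
13. N. J. A. Sloane, V. A. Vaishampayan and S. I. R. Costa, *A note on projecting the cubic lattice*, Discrete Comput. Geom. 46 (2011), 472–478; arXiv:1004.3072.
14. A. Strömbergsson, *On the limit distribution of Frobenius numbers*, Acta Arith. 152 (2012), 81–107; arXiv:1104.0108.
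15. F. Xue, *A criterion for lattice coverings and the lattice covering density of a tetrahedron*, preprint (2026), arXiv:2611.40050.
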